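\documentclass[12pt,journal,onecolumn]{IEEEtran}
\usepackage{amsfonts,amssymb,amsthm,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{conj}[theorem]{Conjecture}

\newcommand{\gf}{{\mathrm{GF}}}
\newcommand{\PG}{{\mathrm{PG}}}
\newcommand{\C}{{\mathcal{C}}}
\newcommand{\A}{{\mathcal{A}}}
\newcommand{\E}{{\mathbb{E}}}
\newcommand{\fq}{{\mathfrak{q}}}

\begin{document}

\title{The length of near MDS codes and the NMDS conjecture in a linear range of dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An $[n,k,n-k]$ linear code is almost maximum distance separable (AMDS), and it is near maximum distance separable (NMDS) if its dual is AMDS too. Over $\gf(q)$ such a code satisfies $n\le 2q+k$, and the NMDS conjecture predicts $n\le 2q+2$ for nontrivial NMDS codes with $q\ge5$. The objective of this paper is to show that the counting bound $2q+k$ fails to be tight by a term linear in $q$. For every sufficiently large prime power $q$ and every $k\ge5$, it is proved that $n\le 1.99q+k$. The same holds for $k=4$ if $3\nmid q$. As a consequence, the NMDS conjecture is true over all large fields whenever $\min\{k,n-k\}\le q/100$. The proofs estimate the dimensions of punctured projective Reed--Muller codes attached to the given code.
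\end{abstract}

\section{Introduction: motivations, objectives and methodology}\label{sec-intro}

Let $q$ be a power of a prime $p$. A subspace $\C$ of $\gf(q)^n$ of dimension $k$ and minimum Hamming distance $d$ is an $[n,k,d]$ code, and $n-k+1-d$ is its \emph{Singleton defect}. Codes of defect $0$ are MDS and codes of defect $1$ are AMDS. If both $\C$ and $\C^\perp$ are AMDS, then $\C$ is NMDS. We call $\C$ \emph{nontrivial} if $2\le k\le n-2$.

Sun and Ding \cite{SD} obtained several families of NMDS codes of length $q+2$ by extending MDS cyclic codes. One of their reasons for studying NMDS codes is that these codes can be longer than $q+1$. This raises the question of how long they can be. Elliptic curves give lengths up to about $q+2\sqrt q$ \cite{TV}. In the other direction, a count of the hyperplanes in a pencil gives
\begin{equation}\label{eq-old}
n\le 2q+k
\end{equation}
for every AMDS code with $k\ge2$ \cite{DL,dB}. For $q>3$ and $k\ge3$, a theorem of Thas on planar arcs \cite{Thas} lowers the right-hand side by $2$. We know of no general improvement by more than an additive constant; see \cite{AZ} for a recent account. The following conjecture removes the dependence on $k$ and is known as the NMDS conjecture.

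\begin{conj}[Landjev and Rousseva \cite{LR}]\label{conj}
If $q\ge5$, then every nontrivial NMDS code over $\gf(q)$ has length at most $2q+2$.
\end{conj}

The corresponding problem for MDS codes has seen much progress. Ball \cite{Ball} solved it over prime fields, Chen and Huang \cite{CH} solved it in characteristic two, and Fan \cite{Fan} treated a range of dimensions linear in $q$ in odd characteristic. Much less is known about Conjecture \ref{conj}. The bounds above give it for $\min\{k,n-k\}\le4$. It is also known for some small fields and, over large fields, for algebraic geometry codes of fixed genus; see Duan and Han \cite{DH}.

For $k=3$, it is a question of Blokhuis, recorded in \cite{BH}, whether $2q$ in \eqref{eq-old} can be replaced by $(2-c)q$ for some constant $c>0$. The same question arises in every dimension. Our first objective is to answer it for all $k\ge5$ and in every characteristic. We prove that
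$$n\le 1.99q+k$$
for all sufficiently large $q$, where the threshold does not depend on $k$ or $p$. The case $k=4$ is included when $p\ne3$. Our second objective is to establish Conjecture \ref{conj} for a range of dimensions that grows linearly with $q$.

Our methodology is as follows. The coordinates of $\C$ define an arrangement of $n$ hyperplanes in $\PG(k-1,q)$. Let $f(P)$ be the number of these hyperplanes through a point $P$. When $n$ is close to $2q$, the distribution of $f$ is almost completely determined, but counting alone gives no contradiction. We use in addition that $n-f$, taken modulo $p$, is given by a form of degree $q-1$.
\begin{itemize}
\item If $p\ne3$, we shorten $\C$ to dimension $4$. The function $f-1$ then makes a certain punctured Reed--Muller code self-orthogonal. After a random set of planes is removed, the dimension of this code exceeds half of its length, which is impossible.
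\item If $p=3$, we shorten $\C$ to dimension $5$. Then $f-2$ vanishes modulo $3$ at almost all points of the arrangement, but at none of the many points outside it. An interpolation lemma rules this out.
\end{itemize}
Several of the tools are borrowed. The self-orthogonality bound is the usual Cayley--Bacharach bound on Hilbert functions \cite{GKR}, and we estimate dimensions by the Horace method \cite{Hir}. The comparison of a point set with the common zeros of the low-degree forms vanishing on it follows Nie and Wang \cite{NW}. Lemma \ref{lem-trunc} is a counterpart, in a truncated polynomial ring, of the description of the logarithmic forms of a generic arrangement \cite{Zie}. Artinian quotients of polynomial rings are also central in \cite{CH}, although no result of that paper is used here.

Section \ref{sec-prelim} collects the auxiliary results. Section \ref{sec-arr} describes the arrangement of a long code, Section \ref{sec-main} proves the bounds, and Section \ref{sec-final} lists the contributions and what remains open.

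\section{Preliminaries}\label{sec-prelim}

\subsection{Shortening and puncturing}

We first record the known bounds for later use.

\begin{lemma}[\cite{DL,dB}]\label{lem-known}
An $[n,k,n-k]$ code over $\gf(q)$ with $k\ge2$ satisfies $n\le2q+k$. If $q>3$ and $k\ge3$, then $n\le 2q+k-2$.
\end{lemma}

\begin{lemma}\label{lem-short}
Suppose there is an $[n,k]$ code over $\gf(q)$ of defect at most $s$. If $1\le k'\le k$ and $k'+s\le n'\le n-k+k'$, then there is an $[n',k']$ code over $\gf(q)$ of defect at most $s$.
\end{lemma}

\begin{proof}
Shortening on $k-k'$ coordinates of an information set gives an $[n-k+k',k']$ code of minimum distance at least $n-k+1-s$. Now delete all but $n'$ coordinates. Each nonzero codeword keeps weight at least $n'-k'+1-s\ge1$.
\end{proof}

\subsection{Punctured projective Reed--Muller codes}

All points, subspaces and forms are defined over $\gf(q)$. Fix a representing vector for each point of $\PG(k-1,q)$, so that forms can be evaluated at points. For a point set $Y$ and an integer $e\ge0$, let $h_Y(e)$ be the dimension of the code
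$$\{(g(P))_{P\in Y}: g \text{ is a form of degree } e\}.$$
Put $h_Y(e)=0$ for $e<0$. Clearly $h_{Y'}(e)\le h_Y(e)$ if $Y'\subseteq Y$. If $Y$ lies on a line and $e\ge0$, then $h_Y(e)=\min\{|Y|,e+1\}$.

\begin{lemma}\label{lem-sum}
Let $g$ be a form of degree $2q-2$, and let $\Pi$ be a projective subspace of dimension at least $2$. Then $\sum_{P\in\Pi}g(P)=0$.
\end{lemma}

\begin{proof}
Identify the vector space underlying $\Pi$ with $\gf(q)^t$, where $t\ge3$. The sum of $g$ over $\gf(q)^t$ equals $(q-1)\sum_{P\in\Pi}g(P)$. A monomial of degree $2q-2$ in $t$ variables has an exponent smaller than $q-1$, so its sum over $\gf(q)^t$ is zero.
\end{proof}

\begin{lemma}\label{lem-horace}
For every point set $Y$, hyperplane $\pi$ and integer $e$,
$$h_Y(e)\ge h_{Y\cap\pi}(e)+h_{Y\setminus\pi}(e-1).$$
\end{lemma}

\begin{proof}
Let $\ell=0$ be an equation of $\pi$. Restrict the code of degree $e$ on $Y$ to $Y\cap\pi$. The image has dimension $h_{Y\cap\pi}(e)$. The kernel contains the evaluations of all forms $\ell g$ with $\deg g=e-1$, and these form a space of dimension $h_{Y\setminus\pi}(e-1)$.
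\end{proof}

The next lemma restates the generalized Hamming weights of Reed--Muller codes.

\begin{lemma}[Heijnen and Pellikaan \cite{HP}]\label{lem-HP}
Let $1\le e<q$. List the $t$-tuples of nonnegative integers with sum at most $e$ in descending lexicographic order, and let $(\alpha_1,\ldots,\alpha_t)$ be the $r$-th one. Then $r$ linearly independent polynomials of degree at most $e$ have at most $\sum_{i=1}^t\alpha_iq^{t-i}$ common zeros in $\gf(q)^t$.
\end{lemma}

For $t=4$, $0\le a\le e$ and $r=\binom{e-a+4}{4}$, the $r$-th tuple is $(a,0,0,0)$. Hence, if $Y\subseteq\PG(4,q)$ is disjoint from some hyperplane and $|Y|>aq^3$, then
\begin{equation}\label{eq-HP}
h_Y(e)>\binom{e+4}{4}-\binom{e-a+4}{4}.
\end{equation}

\subsection{Forms vanishing on many hyperplanes}

Let $R=\gf(q)[X_1,\ldots,X_k]$, $\fq=(X_1^q,\ldots,X_k^q)$ and $\A=R/\fq$. The ideal $\fq$ contains the $q$-th power of every linear form, so it does not depend on the coordinates. The graded rings $\A$ and $R$ agree in degrees less than $q$. If $\ell$ is a nonzero linear form, then $\A/(\ell)$ is a ring of the same type in $k-1$ variables. Taking $\ell=X_1$, we see that for $h\in\A$,
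\begin{equation}\label{eq-ann}
\ell h=0\iff h\in(\ell^{q-1}),\qquad \ell^{q-1}h=0\iff h\in(\ell).
\end{equation}
A family of linear forms is called \emph{$t$-wise independent} if every subfamily with at most $t$ members is linearly independent.

\begin{lemma}\label{lem-trunc}
Let $\ell_1,\ldots,\ell_t$ be linear forms. The following hold in $\A$.
\begin{enumerate}
\item Suppose the $\ell_i$ are $2$-wise independent and $\sum_i\ell_i^{q-1}h_i=0$, where the $h_i$ are homogeneous of degree $c\le q-t$. Then $h_i\in(\ell_i)$ for each $i$.
\item Suppose the $\ell_i$ are $3$-wise independent and $\ell_1\cdots\ell_th=0$, where $h$ is homogeneous and $\deg h+t<2q$. Then $h\in(\ell_1^{q-1},\ldots,\ell_t^{q-1})$.
\item Suppose the $\ell_i$ are $4$-wise independent and $g\in(\ell_i)$ for each $i$, where $g$ is homogeneous and $\deg g<2q$. Then $g\in(\ell_1\cdots\ell_t)$.
\end{enumerate}
\end{lemma}

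\begin{proof}
1) Multiply the relation by $\prod_{j\ne i}\ell_j$. Only the $i$-th term survives, so \eqref{eq-ann} gives $h_i\prod_{j\ne i}\ell_j=0$ in $\A/(\ell_i)$. This product has degree $c+t-1<q$. It is therefore zero in the polynomial ring $R/(\ell_i)$, in which the $\ell_j$ with $j\ne i$ are nonzero. Hence $h_i\in(\ell_i)$.

2) We use induction on $t$, the case $t=1$ being \eqref{eq-ann}. The induction hypothesis applied to $\ell_th$ gives
$$\ell_th=\sum_{i<t}\ell_i^{q-1}h_i,$$
with each $h_i$ homogeneous of degree $\deg h+2-q\le q-(t-1)$. In $\A/(\ell_t)$ the forms $\ell_1,\ldots,\ell_{t-1}$ are $2$-wise independent. By Result 1 in that ring, $h_i=\ell_iu_i+\ell_tv_i$ for some $u_i,v_i\in\A$. Thus $\ell_t\bigl(h-\sum_{i<t}\ell_i^{q-1}v_i\bigr)=0$, and \eqref{eq-ann} finishes the step.

3) The case $t=1$ is trivial, and so is the case $g=0$. By induction, $g=\ell_1\cdots\ell_{t-1}h$ with $h$ homogeneous. In $\A/(\ell_t)$ we have $g=0$, and $\ell_1,\ldots,\ell_{t-1}$ are $3$-wise independent. By Result 2 in that ring, $h=\sum_{i<t}\ell_i^{q-1}u_i+\ell_tv$ for some $u_i,v\in\A$. Since $\ell_i^q=0$, we get $g=\ell_1\cdots\ell_tv$.
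\end{proof}

\begin{lemma}\label{lem-interp}
Let $\ell_1,\ldots,\ell_n$ be $4$-wise independent linear forms, and let $g$ be a form of degree $D$, where $D<n$ and $q\le D\le2q-2$. If $g$ vanishes at all points of the hyperplanes $\ell_i=0$, then $g$ vanishes at all points of $\PG(k-1,q)$.
\end{lemma}

\begin{proof}
A form of positive degree $D'$ that vanishes at every point of a projective space lies in the ideal $\fq$ of that space. Indeed, division shows that it equals $\sum_jB_j(X_j^q-X_j)$ with $\deg B_j\le D'-q$, and we take the homogeneous part of degree $D'$.

Applying this remark to each hyperplane, we get $g\in(\ell_i)$ in $\A$ for all $i$. As $D<n$, Result 3 of Lemma \ref{lem-trunc} gives $g=0$ in $\A$. So $g=\sum_jX_j^qB_j$ in $R$, where the $B_j$ are forms of degree $D-q$.

The form $g^*=\sum_jX_jB_j$ takes the same values as $g$ on $\gf(q)^k$, and its degree is $D-q+1<q$. By the same remark, its restriction to each hyperplane $\ell_i=0$ is the zero polynomial. Hence $\ell_1\cdots\ell_n$ divides $g^*$. Since $D-q+1<n$, we conclude that $g^*=0$.
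\end{proof}

\section{The hyperplane arrangement of a long code}\label{sec-arr}

Let $\C$ be an $[n,k]$ code over $\gf(q)$ of defect at most $s$, where $k\ge3$ and $s\ge1$. Regard the columns of a generator matrix as linear forms $\ell_1,\ldots,\ell_n$ on $\gf(q)^k$, and let $\pi_i$ be the zero set of $\ell_i$ in $\PG(k-1,q)$. Define
$$f(P)=|\{i:P\in\pi_i\}|,\qquad N_j=|\{P:f(P)=j\}|.$$
The codewords represented by $P$ have weight $n-f(P)$, so $f(P)\le k-1+s$. We write $(x)_j=x(x-1)\cdots(x-j+1)$. The following facts are standard (compare \cite{DL,FW}), and we include the short proof.

\begin{lemma}\label{lem-arr}
Suppose $n>s(q+1)+k-1$. Then the following hold.
\begin{enumerate}
\item The forms $\ell_i$ are $(k-1)$-wise independent.
\item For $0\le j\le k-1$, we have $\sum_P(f(P))_j=(n)_j\frac{q^{k-j}-1}{q-1}$.
\item If $s=1$, then the line cut out by any $k-2$ of the $\pi_i$ contains at least $n-k-q+1$ points with $f(P)=k$.
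\end{enumerate}
\end{lemma}

\begin{proof}
1) If $k-1$ of the forms are dependent, then they vanish on a common line. Every other $\pi_i$ meets this line, and each point of the line lies on at most $s$ of them. So $n-k+1\le s(q+1)$, a contradiction.

2) By Result 1, any $j$ of the hyperplanes have exactly $(q^{k-j}-1)/(q-1)$ common points.

3) Each of the other $n-k+2$ hyperplanes meets the line in exactly one point, and each of the $q+1$ points is met at most twice. So at least $(n-k+2)-(q+1)$ points are met twice.
\end{proof}

In particular, if $k$ and $\lambda>s$ are fixed and $n=\lambda q+O(1)$, then
\begin{equation}\label{eq-mom}
\sum_P(f(P))_j=\lambda^jq^{k-1}+O(q^{k-2})\qquad(0\le j\le k-1).
\end{equation}

\begin{example}
The binary $[8,4,4]$ extended Hamming code and the ternary $[12,6,6]$ extended Golay code attain \eqref{eq-old}, so our bound cannot hold for all $q$. For large $q$, the identities \eqref{eq-mom} are still consistent with $\lambda=2$ and $s=1$. For $k=4$ they are satisfied by $N_1\sim\frac23q^3$ and $N_4\sim\frac13q^3$. For $k=5$ they are satisfied by $N_0\sim\frac15q^4$, $N_2\sim\frac23q^4$ and $N_5\sim\frac2{15}q^4$. In both cases the other $N_j$ are of smaller order.
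\end{example}

\section{The length of AMDS and NMDS codes}\label{sec-main}

In the next two subsections $\lambda=1.99$, and all implied constants are absolute.

\subsection{The case $k=4$ and $p\ne3$}

Let $\C$ be an $[n,4]$ code of defect at most $1$ with $n>q+4$. Call $P$ a \emph{quadruple point} if $f(P)=4$. For $0\le m<n$, let $Q_m$ be the set of quadruple points lying on none of $\pi_1,\ldots,\pi_m$. For $i<j$, let $\nu_{ij}$ be the number of quadruple points on the line $\pi_i\cap\pi_j$ whose other two planes have indices greater than $j$. The key step is the following inequality, which holds for every ordering of the planes.

\begin{lemma}\label{lem-key}
Let $p\ne3$, and let $m$ be an even integer with $0\le m<n$ and $m\le2q-2$. Put $a_j=\max\{0,\,q+m/2+2-j\}$. Then
\begin{equation}\label{eq-key}
2\sum_{m<i<j\le n}\min\{\nu_{ij},a_j\}\ \le\ q^3+q^2+q+1-N_1-N_4+|Q_m|.
\end{equation}
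\end{lemma}

\begin{proof}
Put $e=q-1-m/2$. Define
$$w(P)=(f(P)-1)\,\ell_1(P)\cdots\ell_m(P)\in\gf(q),\qquad Z=\{P:w(P)\ne0\}.$$
The set $Z$ contains no point with $f(P)=1$, and no quadruple point outside $Q_m$. So $|Z|$ is at most the right-hand side of \eqref{eq-key}. Since $p\ne3$, we also have $Q_m\subseteq Z$.

Let $g_1$ and $g_2$ be forms of degree $e$. Then $G=\ell_1\cdots\ell_mg_1g_2$ has degree $2q-2$, and Lemma \ref{lem-sum} gives
$$\sum_{P\in Z}w(P)g_1(P)g_2(P)=\sum_{i=1}^n\sum_{P\in\pi_i}G(P)-\sum_{P\in\PG(3,q)}G(P)=0.$$
Thus the code of degree $e$ on $Z$ is self-orthogonal with respect to the nondegenerate bilinear form with diagonal entries $w(P)$. Consequently,
$$2h_{Q_m}(e)\le2h_Z(e)\le|Z|.$$

It remains to bound $h_{Q_m}(e)$ from below. Let $Q^{(i)}$ be the set of quadruple points whose smallest plane index is $i$. Let $Q^{(i,j)}$ be the set of those whose two smallest indices are $i<j$. Applying Lemma \ref{lem-horace} to $\pi_{m+1},\pi_{m+2},\ldots$ in turn, we get
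$$h_{Q_m}(e)\ge\sum_{i>m}h_{Q^{(i)}}(e-i+m+1).$$
Applying it to $Q^{(i)}$ and $\pi_{i+1},\pi_{i+2},\ldots$ in turn, we get
$$h_{Q^{(i)}}(e-i+m+1)\ge\sum_{j>i}h_{Q^{(i,j)}}(e-j+m+2).$$
The set $Q^{(i,j)}$ consists of $\nu_{ij}$ collinear points, and $e-j+m+3=q+m/2+2-j$. So the $j$-th summand equals $\min\{\nu_{ij},a_j\}$.
\end{proof}

For $n\sim2q$ and $m=0$, both sides of \eqref{eq-key} are asymptotic to $q^3/3$. The gain comes from a positive $m$. Removing a small fraction $\mu$ of the planes multiplies the number of quadruple points by about $1-4\mu$, whereas the dimension is multiplied only by about $1-3\mu$. The next proof takes $\mu=4/25$.

\begin{theorem}\label{thm-four}
Let $p\ne3$ and $n=\lfloor1.99q\rfloor$. If $q$ is sufficiently large, then there is no $[n,4]$ code over $\gf(q)$ of defect at most $1$.
\end{theorem}

\begin{proof}
Suppose there is such a code. Fix an even integer $m=\frac4{25}n+O(1)$, and order the planes uniformly at random. We compare the expectations of the two sides of \eqref{eq-key}.

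\emph{Step 1: the right-hand side.} The polynomial
$$x(x-2)(x-4)=(x)_3-3(x)_2+3x$$
takes the values $0,3,0,-3,0$ at $x=0,1,2,3,4$. By \eqref{eq-mom},
$$N_1\ge\frac{\lambda^3-3\lambda^2+3\lambda}{3}q^3-O(q^2)\ge0.6567q^3-O(q^2).$$
Each quadruple point lies on six of the lines $\pi_i\cap\pi_j$. By Result 3 of Lemma \ref{lem-arr},
$$N_4\ge\frac16\binom n2(n-q-3)=\frac{\lambda^2(\lambda-1)}{12}q^3-O(q^2)\ge0.3267q^3-O(q^2).$$
A given quadruple point belongs to $Q_m$ with probability
$$\frac{(n-m)_4}{(n)_4}=\left(\frac{21}{25}\right)^4+O(1/q)\le0.498+O(1/q).$$
Since $1-0.6567-0.502\cdot0.3267<0.180$, the expectation of the right-hand side of \eqref{eq-key} is at most
\begin{equation}\label{eq-upper}
0.180q^3+O(q^2).
\end{equation}

\emph{Step 2: the left-hand side.} Fix $m<i<j$, and condition on the planes in positions $i$ and $j$. Their common line contains $b$ quadruple points, where $n-q-3\le b\le q+1$. These points determine $b$ disjoint pairs among the other $n-2$ planes. The planes in positions greater than $j$ form a uniformly random $(n-j)$-subset of those $n-2$ planes, and $\nu_{ij}$ counts the pairs contained in this subset.

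One pair is contained in it with probability $\rho=(n-j)_2/(n-2)_2$. Two given pairs are both contained in it with probability $(n-j)_4/(n-2)_4\le\rho^2$. Hence $\nu_{ij}$ has conditional mean $b\rho$ and conditional variance at most $b\rho\le q+1$. The inequality $\min\{\nu_{ij},a_j\}\ge\min\{b\rho,a_j\}-|\nu_{ij}-b\rho|$ then gives
$$\E\min\{\nu_{ij},a_j\}\ge\min\{(n-q-3)\rho,\ a_j\}-\sqrt{q+1}.$$

Write $j=m+\sigma n$, and keep only the terms with $\sigma\le21/50$. For these terms,
$$(n-q-3)\rho=0.99q\left(\tfrac{21}{25}-\sigma\right)^2+O(1).$$
Since $n\le2q$, we also have
$$a_j\ge q-\tfrac m2-\sigma n\ge q\left(\tfrac{21}{25}-2\sigma\right)-O(1).$$
There are $\sigma n-1$ choices of $i$ for each $j$. Comparing the sum over $j$ with an integral, we obtain
$$\E\sum_{m<i<j\le n}\min\{\nu_{ij},a_j\}\ge0.99\,q\,n^2J-O(q^{5/2}),$$
where
$$J=\int_0^{21/50}\sigma\min\left\{\left(\tfrac{21}{25}-\sigma\right)^2,\ \tfrac{21}{25}-2\sigma\right\}d\sigma.$$
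The first entry of the minimum is the smaller one exactly when $\sigma<6/25$. Therefore
$$J=\int_0^{6/25}\sigma\left(\tfrac{21}{25}-\sigma\right)^2d\sigma+\int_{6/25}^{21/50}\sigma\left(\tfrac{21}{25}-2\sigma\right)d\sigma=\frac{5238}{25^4}+\frac{243}{25000}>0.0231.$$
Since $2\cdot0.99\cdot1.99^2\cdot0.0231>0.181$, the expectation of the left-hand side of \eqref{eq-key} is at least $0.181q^3-O(q^{5/2})$. For large $q$ this exceeds \eqref{eq-upper}, which contradicts Lemma \ref{lem-key}.
\end{proof}

\subsection{The case $k=5$ and $p=3$}

In characteristic $3$, the weight $f(P)-1$ vanishes at the quadruple points, so Lemma \ref{lem-key} is not available. In dimension $5$ the congruence $5\equiv2\pmod3$ can be used to our advantage.

\begin{theorem}\label{thm-five}
Let $p=3$, and let $n$ be the largest integer with $n\le1.99q$ and $n\equiv2\pmod3$. If $q$ is sufficiently large, then there is no $[n,5]$ code over $\gf(q)$ of defect at most $1$.
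\end{theorem}

\begin{proof}
Suppose there is such a code. By Lemma \ref{lem-arr}, the forms $\ell_i$ are $4$-wise independent. Put $e=n-q$, and define
$$X=\{P:f(P)\in\{1,3,4\}\},\qquad Y=\{P:f(P)=0\}.$$

\emph{Step 1: $h_Y(e)\le|X|$.} The form $\Phi=\sum_{i=1}^n\ell_i^{q-1}$ satisfies $\Phi(P)=n-f(P)=2-f(P)$ in $\gf(q)$. So $\Phi(P)=0$ if $f(P)\in\{2,5\}$, and $\Phi(P)\ne0$ if $P\in Y$.

Let $G$ be a form of degree $e$ that vanishes on $X$. Then $G\Phi$ vanishes at every point of $\pi_1\cup\cdots\cup\pi_n$. Its degree is $n-1$, which lies between $q$ and $2q-2$. By Lemma \ref{lem-interp}, $G\Phi$ vanishes at every point, and so $G$ vanishes on $Y$. It follows that $h_Y(e)\le h_X(e)\le|X|$.

\emph{Step 2: an upper bound on $|X|$.} The polynomial
$$\tfrac1{24}\bigl(24x-24(x)_2+16(x)_3-5(x)_4\bigr)$$
takes the values $0,1,0,1,3,0$ at $x=0,1,\ldots,5$. By \eqref{eq-mom},
\begin{equation}\label{eq-X}
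|X|\le\frac{24\lambda-24\lambda^2+16\lambda^3-5\lambda^4}{24}q^4+O(q^3)\le0.017q^4+O(q^3).
\end{equation}

\emph{Step 3: a lower bound on $h_Y(e)$.} The polynomial
$$1-x+\tfrac12(x)_2-\tfrac16(x)_3+\tfrac1{30}(x)_4$$
takes the values $1,0,0,0,-\frac15,0$ at $x=0,1,\ldots,5$. By \eqref{eq-mom},
$$|Y|\ge\left(1-\lambda+\frac{\lambda^2}2-\frac{\lambda^3}6+\frac{\lambda^4}{30}\right)q^4-O(q^3)\ge0.199q^4-O(q^3).$$
The set $Y$ is disjoint from $\pi_1$, and $e=0.99q+O(1)$. For large $q$ we may therefore apply \eqref{eq-HP} with $a=\lfloor0.19q\rfloor$. This gives
\begin{equation}\label{eq-Y}
h_Y(e)\ge\frac{0.99^4-0.8^4}{24}q^4-O(q^3)\ge0.022q^4-O(q^3).
\end{equation}
For large $q$, the estimates \eqref{eq-X} and \eqref{eq-Y} contradict Step 1.
\end{proof}

\subsection{The case of arbitrary dimension}

We can now state the main result.

\begin{theorem}\label{thm-main}
There is an absolute constant $q_0$ with the following property. Let $q\ge q_0$ be a prime power, and let $\C$ be an $[n,k,d]$ code over $\gf(q)$ with $d\ge n-k$. If $k\ge5$, or if $k=4$ and $3\nmid q$, then
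$$n\le1.99q+k.$$
\end{theorem}

\begin{proof}
Suppose $n>1.99q+k$. If $p\ne3$, then Lemma \ref{lem-short} with $k'=4$ yields a code excluded by Theorem \ref{thm-four}. If $p=3$, then Lemma \ref{lem-short} with $k'=5$ yields a code excluded by Theorem \ref{thm-five}.
\end{proof}

From now on we take $q_0\ge5$.

\begin{corollary}\label{cor-conj}
Let $q\ge q_0$, and let $\C$ be a nontrivial $[n,k]$ NMDS code over $\gf(q)$. Then the following hold.
\begin{enumerate}
\item If $\min\{k,n-k\}\le q/100$, then $n\le2q+2$. That is, Conjecture \ref{conj} holds in this range.
\item In all cases, $n\le3.98q$.
\end{enumerate}
\end{corollary}

\begin{proof}
Since $\C^\perp$ is also NMDS, we may assume $k\le n-k$. If $k\le4$, then Lemma \ref{lem-known} gives $n\le2q+2$, and both statements follow. If $k\ge5$, then Theorem \ref{thm-main} gives $k\le n-k\le1.99q$. Hence $n\le3.98q$, and $n\le2q$ when $k\le q/100$.
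\end{proof}

For codes of defect $s$, the analogue of \eqref{eq-old} is $n\le(s+1)(q+1)+k-2$ \cite{FW}. When $s=0$, Reed--Solomon codes attain the leading coefficient $s+1$. The next corollary shows that this happens for no other fixed $s$ once $k\ge5$. Its proof also shows that $s=1$ is the only case that needs more than counting.

\begin{corollary}\label{cor-defect}
Fix $s\ge1$. For all sufficiently large $q$, every $[n,k]$ code over $\gf(q)$ with $k\ge5$ and defect at most $s$ satisfies $n\le(s+0.99)q+k$.
\end{corollary}

\begin{proof}
The case $s=1$ is Theorem \ref{thm-main}. Let $s\ge2$, and put $\lambda=s+0.99$. By Lemma \ref{lem-short}, it suffices to exclude a $[\lfloor\lambda q\rfloor,4]$ code of defect at most $s$. For such a code, \eqref{eq-mom} shows that $q^{-3}\sum_P(f(P)-\lambda)^j$ equals $1,0,\lambda,\lambda$ for $j=0,1,2,3$, up to an error $O_s(1/q)$. Since $f(P)\le s+3=\lambda+2.01$, we have
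$$0\le\sum_P(f(P)-\lambda+1)^2\,(\lambda+2.01-f(P))=(2.01-0.99\lambda)q^3+O_s(q^2).$$
This is false for large $q$, because $\lambda\ge2.99$.
\end{proof}

\section{Summary and concluding remarks}\label{sec-final}

The first contribution of this paper is Theorem \ref{thm-main}, which shows in every characteristic that the bound $2q+k$ for AMDS and NMDS codes is not asymptotically tight. In geometric terms, it settles the analogue of Blokhuis's question in $\PG(k-1,q)$ for all $k\ge5$, and in $\PG(3,q)$ for $3\nmid q$. The second contribution is Corollary \ref{cor-conj}. Over large fields, it extends the dimensions for which the NMDS conjecture is known from $\min\{k,n-k\}\le4$ to $\min\{k,n-k\}\le q/100$. The third contribution is the method. The inequality in Lemma \ref{lem-key} and the interpolation property in Lemma \ref{lem-interp} exclude weight distributions that satisfy the moment identities.

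We have not proved Conjecture \ref{conj} in full, and the dimensions with $\min\{k,n-k\}>q/100$ remain open. Our arguments say nothing about $k=3$, or about $k=4$ in characteristic $3$. The threshold $q_0$ is effective, but we have not computed it. The constant $1.99$ was chosen to keep the calculations short and can be lowered slightly. Closing the gap to the length $q+2\sqrt q$ of elliptic codes appears to need a further idea.

\end{document}
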